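\documentclass[aps,amsmath,amssymb,onecolumn]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\scri}{\mathcal{J}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\bigskip}

\begin{document}

\title{The cost of isolating a white hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how little an isolated white hole can radiate or, equivalently, what must be sent into a collapsing body to stop its Hawking radiation. For a massless scalar field in four dimensions, including backscattering, the minimum spectrum over all quantum states is exactly twice Hawking's greybody spectrum. The minimum energy needed to isolate any finite set of partial waves for a time $T$ lies between two positive constant multiples of $\kappa e^{\kappa T}$, where $\kappa$ is the surface gravity. Hence no state of finite energy gives an eternal black hole, and with less energy than the mass of the hole the radiation can be held off for at most a scrambling time. We prove the lower bound also on the null shell spacetime without geometric optics, and find the minimum in closed form for two-dimensional conformal field theories. Finally, we show that an arbitrarily small infalling shell makes an eternal black hole radiate at no less than the Hawking rate.
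\end{abstract}

\maketitle

\head{How long can a white hole stay isolated?}

A white hole is isolated if no radiation falls on it from past null infinity. Reversing time turns it into a black hole that sends nothing to future null infinity, which Hsu \cite{Hsu} calls eternal. The radiation emitted by the white hole becomes the radiation that must be aimed at the collapsing body in order to cancel the Hawking effect.

Three questions arise. How weak can this radiation be? How much energy must it carry if the cancellation need only last for a time $T$? Does the cancellation survive a small disturbance? We answer them for quantum fields on a fixed background of mass $M$. We use Planck units and write $\kappa=1/4M$.

\head{Hsu's argument and earlier work}

Using Hawking's modes \cite{H75,H76}, Hsu found an isolated white hole that emits $2/(e^{2\pi\omega/\kappa}-1)$ quanta per mode around the time of its explosion. He showed that a class of number eigenstates emit at least as many, and suggested that other isolated states do too. He did not compute the energy, and he left open the stability of eternal black holes.

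Wald and Ramaswamy \cite{WR} had shown that a white hole emits infinite energy if its initial state is a product of a state on the horizon and a state at past null infinity. In the black hole picture, Fredenhagen and Haag \cite{FH} proved that Hawking radiation appears at late times in states with the Hadamard short-distance form at the horizon. Gralla, Mizuno and Salamat \cite{GMS} recently extended this argument to the full late-time state. Mottola et al.\ \cite{Mot} exhibited two-dimensional collapse states in which a large stress on the horizon accompanies a suppressed flux. The time scale $M\ln M$ is also familiar. It is the scrambling time \cite{SS}, and it governs the classical instability of white holes \cite{Ear} and the growth of the stress tensor in particular semiclassical models \cite{DP}.

Each of these results concerns a restricted class of states or perturbations. We minimize over all states, which may be entangled, non-Gaussian or non-Hadamard. Our main tool is an uncertainty relation between a Hawking mode and a blueshifted incoming mode. It gives bounds that are uniform in the state, and we match them with explicit constructions.

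\head{Isolated white holes}

We work in the black hole picture, so that ``incoming'' below means ``emitted by the white hole''. Take a massless scalar field and expand it in real spherical harmonics. The partial wave label $\lambda$ is suppressed where possible.

In Hawking's description the incoming modes form two families. The modes $z_\omega$ arrive after the horizon has formed. The others pass through the collapsing body and make up a current
\beq
j(U)=\int_0^\infty dk\,\sqrt{\frac{k}{4\pi}}\,\big(-ia_ke^{-ikU}+{\rm h.c.}\big),\qquad U\in\mathbb R .
\label{j}
\eeq
By geometric optics, $U$ is the advanced time on $\scri^-$, measured from the last ray that escapes. That ray becomes the horizon $U=0$, and a ray with $U<0$ leaves at the retarded time $u$ given by $U=-\kappa^{-1}e^{-\kappa u}$. The collapse takes place near $u=0$. The energy carried by these modes, which is the energy of the white hole's final burst, is
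\beq
E=\sum_\lambda\int_0^\infty dk\,k\,\langle a_k^\dagger a_k\rangle .
\label{E}
\eeq
Adding the energy of the $z$ modes would not change our bounds, because it is nonnegative and vanishes in the states we use for upper bounds on $E$.

The current leaving the body is $Y(u)=U'(u)\,j(U(u))$, and the current reaching $\scri^+$ is $J(u)$. They have expansions like (\ref{j}) in the variable $u$, with annihilation operators $y_\omega$ and $p_\omega$. Up to phase conventions \cite{H76,Hsu},
\beq
p_\omega=t_\omega y_\omega+r_\omega z_\omega,\qquad
y_\omega=\sqrt{1+n_\omega}\;a^3_\omega+\sqrt{n_\omega}\;a^{4\dagger}_\omega,\qquad
n_\omega=\frac1{e^{2\pi\omega/\kappa}-1}.
\label{modes}
\eeq
Here $a^3,a^4$ are an orthonormal recombination of the $a_k$, and $t,r$ are the transmission and reflection amplitudes, with $|t|^2+|r|^2=1$. The greybody factor is $\Gamma_\omega=|t_\omega|^2$. The incoming vacuum $|0\rangle$ produces Hawking's spectrum and luminosity,
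\beq
N_\omega=\Gamma_\omega n_\omega\equiv\sinh^2\theta_\omega,\qquad
L_\lambda=\int_0^\infty\frac{d\omega}{2\pi}\,\omega N_\omega>0 .
\eeq

By a state we mean any positive normalized functional on the algebra of smeared fields. We represent it by a unit vector $\psi$, which need not lie in Fock space. Only two-point functions enter, and an infinite expectation value satisfies our lower bounds trivially. Isolation is the condition $p_\omega\psi=0$ for all $\omega$.

To solve this condition, change the basis of incoming modes at each frequency to
\beq
b=\frac{\bar t}{|t|}\,a^4,\qquad
d=\frac{t\sqrt{1+n}\,a^3+rz}{\cosh\theta},\qquad
\tilde d=\frac{\bar r a^3-\bar t\sqrt{1+n}\,z}{\cosh\theta}.
\eeq
This change is unitary, since $\Gamma(1+n)+|r|^2=\cosh^2\theta$. The Hawking mode and its partner (cf.\ \cite{HSU}) are then
\beq
p=\cosh\theta\,d+\sinh\theta\,b^\dagger,\qquad
\tilde p=\cosh\theta\,b+\sinh\theta\,d^\dagger .
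\label{sq}
\eeq
The operators $p,\tilde p,\tilde d$ are again independent oscillators, and
\[
b=\cosh\theta\,\tilde p-\sinh\theta\,p^\dagger,\qquad d=\cosh\theta\,p-\sinh\theta\,\tilde p^\dagger .
\]
Write $b[f]=\int d\omega\,f(\omega)b_\omega$ for a wave packet, and similarly for the other modes. If $p_\omega\psi=0$, the cross terms vanish because $p$ commutes with $\tilde p$. We obtain
\beq
\|b[f]\psi\|^2=\int|f|^2N\,d\omega+\|\tilde p[f\cosh\theta]\psi\|^2,\qquad
\|d[f]\psi\|^2=\int|f|^2N\,d\omega+\|\tilde p[\bar f\sinh\theta]\psi\|^2 .
\eeq
The last term in each equation is nonnegative, and so is $\|\tilde d[f]\psi\|^2$. All three vanish for every $f$ exactly when $\psi$ is the common vacuum of $p,\tilde p,\tilde d$. This proves our first result.

\medskip
{\bf Result 1.} {\it In every state of an isolated white hole, and for every wave packet $f$, the mean number of emitted quanta obeys
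\beq
\|b[f]\psi\|^2+\|d[f]\psi\|^2+\|\tilde d[f]\psi\|^2\ \ge\ \int d\omega\,|f(\omega)|^2\,\frac{2\Gamma_\omega}{e^{2\pi\omega/\kappa}-1}.
\label{R1}
\eeq
Exactly one state gives equality for all $f$. At least half of the bound is emitted in the modes $a^4$, which belong to the final burst.}
\medskip

In each mode the incoming vacuum is proportional to $\exp(\tanh\theta\,p^\dagger\tilde p^\dagger)$ acting on the minimizer. The minimizer is therefore the incoming vacuum conditioned on no Hawking quantum being emitted. Since $2\Gamma_\omega n_\omega<2n_\omega$, it radiates less than Hsu's state, and his suggested bound is false in general. The difference is large. His spectrum is the same in every partial wave, so its sum over $\lambda$ diverges, whereas the sum of $2\Gamma_\omega n_\omega$ converges.

The bound degrades in a simple way when isolation is imperfect. For normalized $f$, (\ref{sq}) gives $p[f]=\cosh\theta_f\,d_f+\sinh\theta_f\,b_f^\dagger$. Here $d_f,b_f$ are normalized independent packets and $\sinh^2\theta_f=\int|f|^2N\,d\omega$. Let the occupations of $p[f],b_f,d_f$ be $\sinh^2\vartheta$, $\sinh^2\theta_b$, $\sinh^2\theta_d$. Applying the Cauchy--Schwarz inequality to both terms of each commutator gives
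\[
\sinh\theta_f=[b_f,p[f]]\le\sinh(\theta_b+\vartheta),\qquad
\cosh\theta_f=[d_f,p[f]^\dagger]\le\cosh(\theta_d+\vartheta).
\]
So for $\vartheta\le\theta_f$ the white hole emits at least $2\sinh^2(\theta_f-\vartheta)$ quanta. The two-mode squeezed state with parameter $\theta_f-\vartheta$ attains this value.

\head{Isolation for a finite time}

We now turn to the energy, and ask only that the flux be reduced around one late time $T$. For the white hole this is a condition on the radiation that falls in a time $T$ before the explosion.

Write $J(f)=\int fJ\,du$ and $f_T(u)=f(u-T)$. Fix a real smooth function $g$ of compact support in $u<0$, with $\int g^2du=1$. Put $f^\nu(u)=g(u)e^{i\nu u}$ and $\hat g(\nu)=\int f^\nu du$. The averaged outgoing flux in one partial wave is
\beq
\F(T)=\int du\,g(u-T)^2\,\langle{:}J(u)^2{:}\rangle
=\frac1\pi\int_0^\infty d\nu\,\|J(f^\nu_T)\psi\|^2-Q,\qquad Q=\frac1{8\pi}\int g'^2du,
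\label{flux}
\eeq
with normal ordering relative to the vacuum of $p$. This is the identity behind the quantum inequalities of \cite{FE}. To check it, note that $\langle{:}J(u)J(u'){:}\rangle$ is symmetric, so the normal ordered part of the integrand is even in $\nu$. Integrating it over $\nu$ sets $u=u'$. The vacuum part is
\[
\frac1\pi\int_0^\infty d\nu\int_0^\infty\frac{\omega\,d\omega}{4\pi}\,|\hat g(\nu+\omega)|^2=Q .
\]
For states that are not smooth we take the last form in (\ref{flux}) as the definition of $\F$. We also need
\[
[J(f^\nu),J(f^\nu)^\dagger]=\int_{-\infty}^\infty\frac{\omega\,d\omega}{4\pi}|\hat g(\nu-\omega)|^2=\frac\nu2 .
\]

\medskip
{\bf Result 2.} {\it Let $\Lambda$ be a finite nonempty set of partial waves, let $L_\Lambda=\sum_{\lambda\in\Lambda}L_\lambda$, and let $0\le\epsilon<1$. Take $g$ broad enough that $|\Lambda|Q<(1-\epsilon)L_\Lambda$.

(a) There is a constant $C>0$, depending only on $\Lambda$, $\epsilon$ and the shape of $g$ in units of $M$, such that for every state and every $T$,
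\beq
\sum_{\lambda\in\Lambda}\F_\lambda(T)\le\epsilon L_\Lambda\quad\Longrightarrow\quad E\ge C\,\kappa\,e^{\kappa T}.
\label{lower}
\eeq

(b) For every $T$ and every $\delta>0$ there is a state in which the outgoing field in these partial waves is exactly in its vacuum for all $u<T$, and
\beq
E\le\Big(\frac{|\Lambda|}{48\pi}+\delta\Big)\kappa\,e^{\kappa T}.
\label{upper}
\eeq}

We begin with the uncertainty relation. Let $A$ and $B$ be linear in the field, with $[A,A^\dagger]=D\ge0$ and $[B,B^\dagger]=1$, and put $\sigma=|[B,A]|$. Then in every state
\beq
\|A\psi\|^2\ \ge\ \sigma^2-2\sigma\sqrt{D+\sigma^2}\;\|B\psi\| .
\label{unc}
\eeq
To see this, choose the phase of $B$ so that $[B,A]=\sigma$, and set $R=A-\sigma B^\dagger$. Then $[B,R]=0$ and $[R,R^\dagger]=D+\sigma^2$, so $\|R^\dagger\psi\|\le\|R\psi\|+\sqrt{D+\sigma^2}$. Hence
\begin{align*}
\|A\psi\|^2&=\sigma^2\big(1+\|B\psi\|^2\big)+2\sigma\,{\rm Re}\langle R^\dagger\psi|B\psi\rangle+\|R\psi\|^2\\
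&\ge\sigma^2+\big(\sigma\|B\psi\|-\|R\psi\|\big)^2-2\sigma\sqrt{D+\sigma^2}\,\|B\psi\| ,
\end{align*}
which gives (\ref{unc}). Thus, if the mode $B$ is nearly empty, no preparation of the other modes can empty $A$. In particular, interference with the reflected $z$ modes cannot do so.

We apply this through a criterion that will be used three times. Write $j(h)=\int hj\,dU$.

\medskip
{\bf Criterion.} {\it Let $\psi_i$ be states and $T_i$ times. Suppose that for each complex $h\in C_c^\infty(\mathbb R)$ with $[j(h),j(h)^\dagger]=1$ there are operators $B_i$, linear in the field, such that

(i) $[B_i,B_i^\dagger]\to1$;

(ii) $[B_i,J(f_{T_i})]$ converges, for each $f\in C_c^\infty(\mathbb R)$, to the number $[j(h),J(f)]$ computed from (\ref{modes});

(iii) $\limsup\|B_i\psi_i\|\le\|j(h)|0\rangle\|$.

\noindent Then the flux in the states $\psi_i$ satisfies $\liminf\F(T_i)\ge L_\lambda-Q$.}
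\medskip

For the proof, fix $\nu>0$. By (\ref{modes}), the part of $J(f^\nu)$ built from the $a_k$ has the form $a(\alpha_\nu)+a^\dagger(\beta_\nu)$, where $a(\alpha)=\int\bar\alpha(k)a_k\,dk$. The norm of $\beta_\nu$ follows by taking the vacuum expectation value:
\beq
\|\beta_\nu\|^2=\int_0^\infty\frac{\omega\,d\omega}{4\pi}\,\Gamma_\omega\Big[n_\omega|\hat g(\nu-\omega)|^2+(1+n_\omega)|\hat g(\nu+\omega)|^2\Big].
\label{beta}
\eeq
Similarly $j(h)=a(\alpha)+a^\dagger(\beta)$, where $\bar\alpha$ and $\beta$ are, up to phases, the two halves of the Fourier transform of $h$ multiplied by $\sqrt{|k|/4\pi}$. Fourier transforms of test functions are dense in $L^2(|k|\,dk)$. We can therefore choose a normalized $h$ with $(\alpha,\beta)$ arbitrarily close to $(\beta_\nu/\|\beta_\nu\|,0)$. Then $|[j(h),J(f^\nu)]|$ is arbitrarily close to $\|\beta_\nu\|$, and $\|j(h)|0\rangle\|=\|\beta\|$ is arbitrarily small.

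Apply (\ref{unc}) with $A=J(f^\nu_{T_i})$, $D=\nu/2$, and $B$ equal to $B_i$ normalized. Let $i\to\infty$ first and then improve $h$. This gives
\[
\liminf_i\|J(f^\nu_{T_i})\psi_i\|^2\ge\|\beta_\nu\|^2\qquad\hbox{for every }\nu>0 .
\]
Replace $1+n_\omega$ by $n_\omega$ in (\ref{beta}), and use that $|\hat g|^2$ is even with integral $2\pi$. We find $\pi^{-1}\int_0^\infty\|\beta_\nu\|^2d\nu\ge L_\lambda$. Fatou's lemma applied to (\ref{flux}) completes the proof of the criterion.

We can now prove (a). For any packet, $\|a(\alpha)\psi\|\le\sqrt E\,\|k^{-1/2}\alpha\|$ by the Cauchy--Schwarz inequality, and $\|a^\dagger(\beta)\psi\|\le\|\beta\|+\|a(\beta)\psi\|$. For the coefficients of $j(h)$, Parseval's identity gives $\|k^{-1/2}\alpha\|^2+\|k^{-1/2}\beta\|^2=\frac12\|h\|_2^2$. Therefore
\beq
\|j(h)\psi\|\le\|j(h)|0\rangle\|+\sqrt E\,\|h\|_2 .
\label{en}
\eeq
Let $h^T(U)=h(e^{\kappa T}U)$. This dilation of $U$ is the translation $u\to u+T$. It preserves commutators and vacuum expectation values, while $\|h^T\|_2=e^{-\kappa T/2}\|h\|_2$.

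If (a) were false, there would be states $\psi_i$ and times $T_i$ obeying the flux condition with $E_ie^{-\kappa T_i}\to0$. The operators $B_i=j(h^{T_i})$ satisfy (i) and (ii) exactly, and (iii) by (\ref{en}). The criterion then gives
\[
\liminf\sum_{\lambda\in\Lambda}\F_\lambda(T_i)\ge L_\Lambda-|\Lambda|Q>\epsilon L_\Lambda ,
\]
a contradiction. Since $M$ is the only scale in the problem, the constant has the form stated.

To prove (b), let $U_T=-\kappa^{-1}e^{-\kappa T}$. Choose a smooth increasing map $X$ of the line onto itself with $X(U)=u(U)$ for $U\le U_T$. On that range $X''/X'=1/|U|$. Let $X''/X'$ then fall to zero in a short interval beyond $U_T$, and remain zero. In each partial wave of $\Lambda$, put $j$ in the vacuum of the coordinate $X$. This is the Gaussian state with
\beq
\langle j(U_1)j(U_2)\rangle=-\frac1{4\pi}\frac{X'(U_1)X'(U_2)}{[X(U_1)-X(U_2)-i0]^2}.
\eeq
Leave the $z$ modes and the other partial waves in their vacuum.

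For $u<T$, the current $Y$ has exactly the correlation functions of the $y$ vacuum. Each partial wave obeys a two-dimensional wave equation with a potential, so $J(u)$ depends on $Y(u')$ only for $u'\le u$. Hence, for $u<T$, all correlation functions of $J$ are those of the state annihilated by $y$ and $z$. By (\ref{modes}), that state is annihilated by $p$.

It remains to bound the energy. When $X''$ has compact support, the energy of such a state is given by the moving mirror formula \cite{FD,Wal},
\beq
E=\frac1{48\pi}\int\Big(\frac{X''}{X'}\Big)^2dU .
\label{mirror}
\eeq
Our $X$ has a tail at $U\to-\infty$. Cut $X''/X'$ off smoothly below $U=-S$ to obtain a map $X_S$, for which the integral (\ref{mirror}) is smaller. For Schwartz functions $h$, we have $h\circ X_S^{-1}\to h\circ X^{-1}$ in the Sobolev space $H^1$ as $S\to\infty$. So $\|j(h)\psi\|$ converges. The energy is a supremum of finite sums of such squared norms, so it cannot jump upward in the limit. Thus (\ref{mirror}) is an upper bound for our state. Since $\int_{-\infty}^{U_T}U^{-2}dU=\kappa e^{\kappa T}$, and the short interval adds as little as we please, (\ref{upper}) follows.

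The states in (b) satisfy the hypothesis of (a), so the two bounds match up to a constant. An energy $E$ therefore buys a longest quiet period
\beq
T_{\max}=4M\ln(ME)+O(M).
\label{Tmax}
\eeq
If $E\le M$, the quiet period cannot exceed $4M\ln S_{\rm BH}+O(M)$, where $S_{\rm BH}=4\pi M^2$. This is the scrambling time. A white hole of mass $M$ cannot supply the energy for a longer isolation, even in the $s$-wave alone.

The criterion also applies to one fixed state. If its energy is finite, then $\liminf_{T\to\infty}\F_\lambda(T)\ge L_\lambda-Q$ in every partial wave, and $Q\to0$ as the averaging time grows. So finite incoming energy guarantees at least the Hawking luminosity, without any Hadamard assumption.

\head{Beyond geometric optics}

One might worry that an exponentially sensitive bound is an artifact of ray tracing. We show that it is not, using the collapse of a null shell. The metric is flat for $v<0$ and Schwarzschild for $v>0$. The field equation is now treated exactly, and $E$ denotes the total energy of the field on $\scri^-$.

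On the shell put $U=2(2M-r)$. With a suitable constant in the tortoise coordinate, the exterior retarded time there is
\beq
u=U-\kappa^{-1}\ln(-\kappa U).
\label{shell}
\eeq
Let $\varphi$ be $r$ times a partial wave of the field. For large $T$ define
\[
B_T=\int dU\,h^T(U)\,\partial_U\varphi\big|_{v=0}.
\]
We check the criterion for sequences with $T_i\to\infty$ and $E_ie^{-\kappa T_i}\to0$.

In the flat region $\varphi$ has the Minkowski expansion in the operators $a_k$ of $\scri^-$. On the shell $t=-r$, so
\beq
\partial_U\varphi=-\int_0^\infty dk\sqrt{\frac k{4\pi}}\;G'(kr)\,a_k+{\rm h.c.},\qquad G(x)=x\,e^{ix}j_\ell(x),
\eeq
where $j_\ell$ is the spherical Bessel function. The function $G'$ is bounded. For $x\ge1$,
\[
G'(x)=(-i)^\ell e^{2ix}(1+c_\ell/x)+O(x^{-2}),
\]
with $c_\ell$ a constant. Since $2kr=4Mk-kU$, the leading term $(-i)^\ell e^{2ikr}$ reproduces (\ref{j}) after a change of phase of the $a_k$.

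Let $\rho(k)$ be the coefficient of $a_k$ or of $a_k^\dagger$ in the remainder of $B_T$. For large $T$ we have $M\le r\le3M$ on the support of $h^T$. With constants depending on $\ell$ and $M$, it follows that
\[
|\rho(k)|\lesssim\sqrt k\,\|h^T\|_1\quad(kM\le1),\qquad
|\rho(k)|\lesssim k^{-1/2}\Big|\int\frac{h^T}{r}\,e^{\pm ikU}dU\Big|+k^{-3/2}\|h^T\|_1\quad(kM\ge1).
\]
By Parseval's identity, both $\|\rho\|$ and $\|k^{-1/2}\rho\|$ are $O(e^{-\kappa T/2})$. This gives (i). The remainder adds $O\big((1+\sqrt E)e^{-\kappa T/2}\big)$ to $\|B_T\psi\|$, so (\ref{en}) gives (iii).

For (ii), we use the scattering theory of the wave equation on Schwarzschild \cite{Dim,DRS}. Let $\Phi_f(u,v)$ be the exterior solution that equals $f$ on $\scri^+$ and vanishes at retarded times later than the support of $f$. As $v\to-\infty$ it converges, locally uniformly in $u$, to a radiation field $f^H(u)$ on the past horizon. This field is obtained from $f$ by the transmission amplitude, so that $Y(f^H)$ is the $y$ part of $J(f)$ in (\ref{modes}).

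In the region $v\ge0$ we have $[\varphi,J(f_T)]=\frac i2\Phi_f(u-T,v-T)$ outside the horizon, and zero inside. Indeed, the commutator solves the wave equation, has the required value on $\scri^+$, and vanishes at later retarded times by causality. Integrate by parts, substitute $W=e^{\kappa T}U$, and use (\ref{shell}):
\beq
[B_T,J(f_T)]=-\frac i2\int_{-\infty}^0dW\,h'(W)\,\Phi_f\big(-\kappa^{-1}\ln(-\kappa W)+e^{-\kappa T}W,\;-T\big).
\eeq
The supports of $h$ and $f$ confine the first argument of $\Phi_f$ to a fixed compact set. The limit is therefore
\[
-\frac i2\int_{-\infty}^0dW\,h'(W)\,f^H\big(-\kappa^{-1}\ln(-\kappa W)\big)=[j(h),J(f)],
\]
which is (ii). The argument by contradiction now proceeds as before.

\medskip
{\bf Result 3.} {\it On the four-dimensional null shell spacetime there are constants $C>0$ and $T_0$, independent of the state, such that (\ref{lower}) holds for all $T\ge T_0$.}

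\head{An exact answer in two dimensions}

When there is no backscattering, the minimum energy can be found exactly, and the field may be interacting. Consider a unitary chiral conformal field theory on the $U$ line, with central charge $c$ and stress tensor $\Theta$. The incoming energy and the outgoing flux are
\beq
E=\int\langle\Theta(U)\rangle\,dU,\qquad F(u)=\kappa^2U^2\langle\Theta(U)\rangle+F_H,\qquad F_H=\frac{c\kappa^2}{48\pi}.
\eeq
We take the theories and states of Fewster and Hollands \cite{FeH}. In these states $\langle\Theta\rangle$ is smooth and $O(U^{-4})$. Their Theorem 4.1, which extends a result of Flanagan \cite{Fla}, says that for nonnegative Schwartz weights $\chi^2$,
\beq
\int\chi^2\langle\Theta\rangle\,dU\ge-\frac c{12\pi}\int\chi'^2\,dU .
\label{QEI}
\eeq
The inequality persists for positive, continuous, piecewise smooth $\chi$ equal to 1 outside an interval. To see this, mollify the corners and cut $\chi$ off on a scale $S\to\infty$, which adds $O(1/S)$ to $\int\chi'^2$. Braunstein and Wang \cite{BW} used weights of this kind to find the range of the modular energy of an interval. We use the same device for a different optimization.

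Fix $0\le\eta<1$, and demand that $F(u)\le\eta^2F_H$ for $0\le u\le T$. On the corresponding interval $I$ of the $U$ line, this says $\langle\Theta\rangle\le-(1-\eta^2)c/(48\pi U^2)$. Define
\beq
\chi=e^{-\kappa u/2}\;\frac{\sinh[\eta\kappa(T-u)/2]+e^{\kappa T/2}\sinh[\eta\kappa u/2]}{\sinh[\eta\kappa T/2]}\quad\hbox{on }I,
\label{chi}
\eeq
and $\chi=1$ elsewhere. For $\eta=0$ take the limit. As a function of $U$, $\chi$ equals 1 at the ends of $I$ and satisfies $\chi''=-(1-\eta^2)\chi/4U^2$ inside. It is positive, hence concave, hence at least 1 on $I$. The constraint reads $\langle\Theta\rangle\le(c/12\pi)\chi''/\chi$. Therefore
\begin{align}
E&=\int\chi^2\langle\Theta\rangle\,dU-\int_I(\chi^2-1)\langle\Theta\rangle\,dU
\ \ge\ -\frac c{12\pi}\int_I\Big[\chi'^2+(\chi^2-1)\frac{\chi''}\chi\Big]dU\nonumber\\
&=\frac c{12\pi}\Big(\int_I\frac{\chi''}\chi\,dU-[\chi']_{\partial I}\Big)
=\frac c{12\pi}\int_I\Big(\frac{\chi'}\chi\Big)^2dU .
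\label{chain}
\end{align}

This bound is sharp. Round off the two corners of $\chi$ just outside $I$. Add a distant bump of width $S$ and height $O(1/S)$, chosen so that the resulting smooth function $\tilde\chi$ has $\int(\tilde\chi^{-2}-1)\,dU=0$. Then $X'=\tilde\chi^{-2}$ defines a diffeomorphism that is the identity outside a compact set, and it is unitarily implemented \cite{FeH}. The transformed vacuum has $\langle\Theta\rangle=(c/12\pi)\tilde\chi''/\tilde\chi$, so it saturates the constraint on $I$. Its energy is $(c/12\pi)\int(\tilde\chi'/\tilde\chi)^2dU$. This tends to (\ref{chain}) as the rounding is sharpened and $S\to\infty$.

To evaluate the bound, put $s=\kappa T/2$. From (\ref{chi}),
\[
\int_I\frac{\chi''}\chi\,dU=-\frac{1-\eta^2}2\,\kappa e^s\sinh s,\qquad
[\chi']_{\partial I}=\kappa e^s\Big(\eta\,\frac{\cosh s\cosh\eta s-1}{\sinh\eta s}-\sinh s\Big).
\]

\medskip
{\bf Result 4.} {\it The infimum of the incoming energy, over states whose flux is at most $\eta^2F_H$ throughout $0\le u\le T$, is
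\beq
E_{\min}=\frac{c\kappa}{24\pi}\,e^s\Big[(1+\eta^2)\sinh s-2\eta\,\frac{\cosh s\cosh\eta s-1}{\sinh\eta s}\Big].
\eeq
In particular, switching the flux off costs
\beq
E_{\min}=\frac{c\kappa}{48\pi}\big(e^{\kappa T}-1\big)\Big[1-\frac{\tanh(\kappa T/4)}{\kappa T/4}\Big].
\eeq}

At large $T$, $E_{\min}\simeq(1-\eta)^2c\kappa e^{\kappa T}/48\pi$. For $c=1$ and $\eta=0$ this is the cost per partial wave in (\ref{upper}).

\head{Perturbing an eternal black hole}

We return to four dimensions and the modes (\ref{modes}). Suppose that an eternal black hole has been prepared in spite of its infinite energy. Let a light spherical shell of energy $\delta M$, not foreseen in the preparation, fall in at advanced time $v_1$.

We describe the shell by the usual shock wave shift \cite{DH,ShS}. The new horizon is the ray that meets the shell at $r=2(M+\delta M)$. To leading order in $\delta M/M$, this ray is $U=-\Delta$, with
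\beq
\Delta\simeq4\,\delta M\,e^{-\kappa v_1}>0 .
\eeq
The outgoing field is then given by (\ref{modes}) with $j(U)$ replaced by $j(U-\Delta)$. Late radiation now probes the original state near $U=-\Delta$. We show that isolation itself forces the state to be regular there.

Let $q_\omega=-\bar r_\omega y_\omega+\bar t_\omega z_\omega$ be the mode orthogonal to $p_\omega$, so that $y_\omega=\bar t_\omega p_\omega-r_\omega q_\omega$. The $q$ part of $Y(u)$ is
\beq
Y_q(u)=q[\xi_u]+q[\xi_u]^\dagger,\qquad \xi_u(\omega)=i\sqrt{\frac\omega{4\pi}}\;r_\omega e^{-i\omega u}.
\eeq
The packet $\xi_u$ is normalizable, because the potential is smooth and $r_\omega$ falls faster than any power at high frequency. We assume only that the mean occupation of these packets is bounded when $u$ ranges over a compact set. This holds for Hsu's state, in which $q$ is empty. It also holds for the minimizer of Result 1, in which $q$ has occupation $|r|^2n/(1+\Gamma n)$.

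Since $p_\omega\psi=0$, every normal ordered term containing $p$ or $p^\dagger$ has zero expectation value. So the two-point function of $Y$ differs from that of the $y$ vacuum by $\langle{:}Y_q(u_1)Y_q(u_2){:}\rangle$. By the Cauchy--Schwarz inequality this is locally bounded. The two-point functions of the $y$ vacuum and of $|0\rangle$ differ by a smooth function on $U_1,U_2<0$. Hence, near $U_1=U_2=-\Delta$, the function $\langle j(U_1)j(U_2)\rangle$ differs from its value in $|0\rangle$ by at most a constant $K$.

Take $B_T=\int dU\,h^T(U+\Delta)\,j(U)$. Conditions (i) and (ii) of the criterion hold exactly for the shifted outgoing field. For large $T$,
\[
\|B_T\psi\|^2\le\|j(h)|0\rangle\|^2+K\|h\|_1^2\,e^{-2\kappa T},
\]
which gives (iii).

\medskip
{\bf Result 5.} {\it Take any eternal state with locally bounded occupation of the packets $\xi_u$. After any shift $\Delta>0$, however small, every partial wave satisfies $\liminf_{T\to\infty}\F_\lambda(T)\ge L_\lambda-Q$ for every $g$.}
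\medskip

If the original state is stationary, dilation covariance shows that the flux depends on $\Delta$ and $T$ only through $\Delta e^{\kappa T}$. The radiation has then resumed by the time $T=v_1+4M\ln(M/\delta M)+O(M)$.

\head{Conclusions}

Our findings are the following.

1. An isolated white hole emits at least twice Hawking's greybody spectrum, and exactly one state attains this minimum. This replaces the blackbody spectrum of \cite{Hsu} by a sharp bound valid in all states, and disproves the suggestion that the state considered there radiates least.

2. The least energy that isolates a finite set of partial waves for a time $T$ is of order $\kappa e^{\kappa T}$. The lower bound needs only a fixed fractional reduction of the mean flux, in one partial wave, around one time. It holds on the exact null shell geometry. Thus the infinite energy found in \cite{WR} for product states cannot be avoided by any isolated state, and a white hole of finite mass cannot be isolated for more than a scrambling time. In two-dimensional conformal field theory the minimum is known exactly.

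3. Eternal black holes are unstable. In the shock wave description, an arbitrarily small infalling shell restores at least the full Hawking luminosity. This answers the stability question of \cite{Hsu} for spherical probes.

4. Several problems remain. We have not computed the optimal constant $C$ in four dimensions. The construction behind (\ref{upper}) uses Hawking's modes and treats finitely many partial waves. These can carry all but an arbitrarily small fraction of the luminosity, but we do not know whether all partial waves can be emptied exactly at finite cost. Finally, the background is fixed throughout. When $E$ exceeds the Planck energy, the states that attain (\ref{Tmax}) contain trans-Planckian quanta, and we have not included their gravitational field.

\end{document}
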